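\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\F}{\mathbb F_p}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the strong cylinder conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. A set of $p^2$ points of $\F^3$ that meets every plane in a multiple of $p$ points is a union of $p$ parallel lines. This was conjectured by Ball and proved recently by Deng, Li and Zhang and by Sziklai. We give a short, self-contained proof. It follows Sziklai's plan, but reduces the main step to a single plane. There it follows from the equality of the mixed partial derivatives of a R\'edei polynomial in two variables.
\end{abstract}

\maketitle

\section{Introduction}

All lines and planes in this paper are affine. A \emph{cylinder} in $\F^3$ is a union of $p$ distinct parallel lines.

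\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $S\subseteq\F^3$ be a set of $p^2$ points that meets every plane in a multiple of $p$ points. Then $S$ is a cylinder.
\end{theorem}

\subsection*{Previous work}
This is Ball's strong cylinder conjecture \cite{Ball}. It was proved for $p\le7$ in \cite{BDMS,KM}. Two proofs for all primes appeared in November 2026.

Deng, Li and Zhang \cite{DLZ} study the planes disjoint from $S$ as points of the dual space. They use numerical characters of plane point sets, duality for complete intersections, the St\"ohr--Voloch bound, the classification of generalized hyperfocused arcs \cite{BMM}, and the known cases $p\le7$. They also deduce R\'edei's factorization conjecture for $\F^3$ from the theorem.

Sziklai's proof \cite{Sz} is self-contained, and is the simpler of the two. He attaches to each point of a counterexample a linear form with a prescribed restriction to every secant through that point, and finishes with a short trace argument. Most of the work lies in constructing these forms \cite[Sections 3--6]{Sz}. He uses invariant theory to write the gradient of the four-variable R\'edei polynomial in Pl\"ucker coordinates. From this he builds a symmetric tensor of order $2p-1$ and a dual form in a truncated polynomial algebra, and analyses them through orders of vanishing along planes of the Klein quadric.

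\subsection*{What is new}
We keep Sziklai's linear forms and his trace argument, and replace the whole construction of the forms. The new point is that they can be found one plane at a time. If a plane contains more than $p$ points of $S$, then the gradient of the two-variable R\'edei polynomial $R$ of these points vanishes on $\F^2$, with a suitable multiplicity (Lemma~\ref{lem:order}). Comparing two coefficients in $R_{xy}=R_{yx}$ then leads to the required form on that plane (Lemma~\ref{lem:key} and Proposition~\ref{prop:plane}). The ending is also shorter, since a count at one point replaces the lemma on lines with $p-1$ points \cite[Lemma 2.3]{Sz}.

The proof covers all primes at once. It uses only double counting, polynomials and linear algebra, and it assumes no result from the papers cited.

\section{Counting}

From now on $S$ satisfies the hypotheses of Theorem~\ref{thm:main}. The facts in this section are known; see \cite{BDMS,KMNS,Sz}.

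The \emph{weight} of a plane $\Pi$ is the integer $w(\Pi)=|S\cap\Pi|/p-1$. The plane is \emph{empty}, \emph{light} or \emph{heavy} according as its weight is $-1$, $0$ or positive. A \emph{secant} is a line containing at least two points of $S$.

A line $\ell$ lies in $p+1$ planes, whose intersections with $S$ have total size $p^2+p|S\cap\ell|$. A point $P\in S$ lies in $p^2+p+1$ planes, whose intersections with $S$ have total size $p^2+p+1+(p^2-1)(p+1)=p^3+2p^2$. Hence
\begin{align}
\sum_{\Pi\supset\ell}w(\Pi)&=|S\cap\ell|-1 &&\text{for every line }\ell,\label{eq:line}\\
\sum_{\Pi\ni P}w(\Pi)&=p-1 &&\text{for every }P\in S.\label{eq:point}
\end{align}
The terms of \eqref{eq:point} are nonnegative, and so are those of \eqref{eq:line} when $\ell$ meets $S$.

The first assertion of the next lemma is due to Blokhuis; see \cite{BDMS}.

\begin{lemma}\label{lem:basic}
Suppose that $S$ is not a cylinder. Then $S$ contains no line, every $P\in S$ is the only common point of some three heavy planes, and $p\ge5$.
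\end{lemma}

\begin{proof}
By \eqref{eq:line} and \eqref{eq:point}, a line through $P\in S$ that lies in all heavy planes through $P$ has $p$ points in $S$, so it is contained in $S$.

Suppose that $S$ contains a line with direction $v$. If a plane is not parallel to $v$, then none of its $p$ translates is empty, so all of them are light. Thus every heavy plane is parallel to $v$. Then $P+\F v\subseteq S$ for every $P\in S$, and $S$ is a cylinder.

So $S$ contains no line. Therefore the heavy planes through a point $P\in S$ meet only in $P$, and some three of them already do. Now \eqref{eq:point} gives $p-1\ge3$.
\end{proof}

We also need the identity
\begin{equation}\label{eq:moments}
\sum_{Q\in S}G(Q)=0\qquad\text{for every polynomial $G$ over $\F$ of degree at most $p-1$.}
\end{equation}
To see this, consider $\sum_{Q\in S}(u_0+u_1Q_1+u_2Q_2+u_3Q_3)^{p-1}$. Its value at $u\in\F^4$ is the number of nonzero terms, which is a multiple of $p$. As a polynomial in $u$ it has degree less than $p$, so it is the zero polynomial. The multinomial coefficients of degree $p-1$ are nonzero in $\F$, so \eqref{eq:moments} holds for every monomial $G$ of degree at most $p-1$.

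\section{A heavy plane}

In this section $p$ is odd. For distinct points $P,Q$, let $\beta_{PQ}$ be the affine function on the line $PQ$ with $\beta_{PQ}(P)=1$ and $\beta_{PQ}(Q)=0$. If $\ell$ is a secant with $m$ points of $S$ and $P\in S\cap\ell$, define the average
\[
h_{P,\ell}=\frac1{m-1}\sum_{Q\in S\cap\ell,\ Q\ne P}\beta_{PQ}.
\]
This makes sense because $2\le m\le p$. It is an affine function $\ell\to\F$ with value $1$ at $P$. By \eqref{eq:line}, every line that meets $S$ and lies in a heavy plane is a secant.

\begin{proposition}\label{prop:plane}
Let $\Pi$ be a heavy plane and let $P\in S\cap\Pi$. There is an affine function on $\Pi$ that agrees with $h_{P,\ell}$ on every line $\ell\subset\Pi$ through $P$.
\end{proposition}

Put $T=S\cap\Pi$ and $w=w(\Pi)$, so that $|T|=(w+1)p$ and $1\le w\le p-1$. Choose affine coordinates $(a,b)$ on $\Pi$ with origin $P$. The R\'edei polynomial of $T$ is
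\[
R(x,y)=\prod_{(a,b)\in T}(x+ay+b).
\]
We write $R_x,R_y$ for its formal partial derivatives. A polynomial $G$ \emph{vanishes to order at least $k$} at $(x_0,y_0)$ if $G(x_0+s,y_0+t)$ has no term of degree less than $k$ in $s,t$.

\begin{lemma}\label{lem:order}
Both $R_x$ and $R_y$ vanish to order at least $w$ at every point of $\F^2$.
\end{lemma}

\begin{proof}
Fix $(x_0,y_0)\in\F^2$. Put $L(a,b)=x_0+ay_0+b$, and let $\ell\subset\Pi$ be the line $L=0$. If $\ell$ meets $S$, then it contains at least $w+1$ points of $T$, by \eqref{eq:line}. So $R$ vanishes to order at least $w+1$ at $(x_0,y_0)$, and we are done.

Suppose that $\ell$ misses $S$. By \eqref{eq:line}, at least $w+1$ planes through $\ell$ are empty. So $S\setminus T$ is covered by $p-1-w$ planes through $\ell$, all different from $\Pi$. Scale the equation of each so that it restricts to $L$ on $\Pi$, and let $H$ be the product of these equations. Then $H=0$ on $S\setminus T$, and $H=L^{p-1-w}=L^{-w}$ on $T$. Extend $a$ and $L$ to affine functions on $\F^3$. For $0\le i\le k\le w$, we may apply \eqref{eq:moments} to $a^iL^{w-k}H$, and we get
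\begin{equation}\label{eq:local}
\sum_{T}\frac{a^i}{L^k}=0 .
\end{equation}
Put $x=x_0+s$ and $y=y_0+t$, so that $x+ay+b=L+s+at$. As power series in $s,t$,
\[
\frac{R_x}{R}=\sum_{j\ge0}(-1)^j\sum_T\frac{(s+at)^j}{L^{j+1}},
\qquad
\frac{R_y}{R}=\sum_{j\ge0}(-1)^j\sum_T\frac{a(s+at)^j}{L^{j+1}} .
\]
By \eqref{eq:local}, the terms with $j<w$ are zero.
\end{proof}

Put $T'=T\setminus\{P\}$. The factor of $R$ belonging to $P$ is $x$, so
\begin{equation}\label{eq:fg}
R=xf(y)+x^2g(y)+\cdots,\qquad
f=\prod_{T'}(ay+b),\qquad g=\sum_{T'}\frac{f}{ay+b}.
\end{equation}

\begin{lemma}\label{lem:key}
There are $\gamma,\delta\in\F$ such that $g=\bigl((\gamma y+\delta)f\bigr)'$.
\end{lemma}

\begin{proof}
Put $\xi=x^p-x$ and $\eta=y^p-y$, so that $\xi_x=\eta_y=-1$. We use a standard expansion. The top-degree terms of the products $x^ky^l\xi^i\eta^j$ with $k,l<p$ run once through all monomials. So these products form a basis of $\F[x,y]$, and a polynomial of degree $d$ involves only those of degree at most $d$. Those with $i+j\ge w$ span the ideal $(\xi,\eta)^w$. By the Chinese remainder theorem, this ideal consists of the polynomials that vanish to order at least $w$ at every point of $\F^2$.

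Since $R_x$ and $R_y$ have degree less than $(w+1)p$, Lemma~\ref{lem:order} therefore gives
\[
R_x=\sum_{i=0}^wA_i\,\xi^i\eta^{w-i},\qquad
R_y=\sum_{i=0}^wB_i\,\xi^i\eta^{w-i},
\]
where $A_i,B_i\in\F[x,y]$ have degree less than $p$. Comparing the coefficients of $\eta^{w-1}$ and of $\xi\eta^{w-1}$ in $R_{xy}=R_{yx}$, we find $wA_0=B_1$ and $(A_1)_y=(B_1)_x$. Hence $(A_1)_y=w(A_0)_x$. At $x=0$ we have $\xi=0$, so there
\[
2wg=wR_{xx}=w(A_0)_x\,\eta^w-wA_1\eta^{w-1}=(A_1\eta^w)_y .
\]
Thus the polynomial $N(y)=A_1(0,y)\eta^w/(2w)$ satisfies
\[
N'=g,\qquad N(c)=0\ \text{ for all }c\in\F,\qquad \deg N<(w+1)p .
\]
It remains to show that $f$ divides $N$ and that $\deg N\le\deg f+1$.

The polynomial $f$ splits over $\F$. Let $c$ be a root of multiplicity $k$. Then $k$ is the number of points of $T'$ on the line $ac+b=0$ through $P$, so $k<p$. By \eqref{eq:fg}, $(y-c)^{k-1}$ divides $g=N'$. Since $N(c)=0$ and $k<p$, it follows that $(y-c)^k$ divides $N$. Hence $f$ divides $N$.

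The line $a=0$ has at most $p$ points of $T$, so $\deg f\ge wp$. If $\deg N>\deg f+1$, then $\deg N$ lies strictly between $wp$ and $(w+1)p$, and so $\deg g=\deg N-1>\deg f$. This contradicts \eqref{eq:fg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Divide the identity of Lemma~\ref{lem:key} by $f$. Since $|T'|\equiv-1\pmod p$, we obtain
\[
\sum_{T'}\frac1{ay+b}
=\gamma+\sum_{T'}\frac{(\gamma y+\delta)a}{ay+b}
=\sum_{T'}\Bigl(\frac{(\gamma y+\delta)a}{ay+b}-\gamma\Bigr)
=\sum_{T'}\frac{\delta a-\gamma b}{ay+b}.
\]
So the affine function $\lambda(a,b)=1-\delta a+\gamma b$ satisfies $\sum_{T'}\lambda(a,b)/(ay+b)=0$.

Group the terms of this sum by the lines through $P$. The line $\ell=\F v$, where $v=(v_1,v_2)$, contributes
\[
\frac1{v_1y+v_2}\sum_{t:\ tv\in T'}\frac{\lambda(tv)}t .
\]
Up to scalars, the $p+1$ functions $1/(v_1y+v_2)$ are $1$ and $1/(y-c)$ for $c\in\F$. These are linearly independent, so each sum $\sum_t\lambda(tv)/t$ is zero.

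For $Q=tv\in T'$, the affine function $\lambda-\beta_{PQ}$ on $\ell$ is $0$ at $P$ and $\lambda(tv)$ at $Q$. Its value at $sv$ is therefore $s\lambda(tv)/t$. Hence $\sum_{Q\in T'\cap\ell}(\lambda-\beta_{PQ})=0$ on $\ell$, that is, $\lambda=h_{P,\ell}$ on $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that $S$ is not a cylinder. By Lemma~\ref{lem:basic}, $S$ contains no line and $p\ge5$. Up to a factor $-2$, the functions in Step 1 are Sziklai's forms \cite[Proposition 6.1]{Sz}, and a similar gluing occurs in \cite[Lemma 5.4]{Sz}. Step 2 is his trace argument \cite[Section 7]{Sz}.

\medskip\noindent
\textbf{Step 1.} \emph{For each $P\in S$ there is an affine function $\lambda_P$ on $\F^3$ with $\lambda_P(P)=1$ that agrees with $h_{P,\ell}$ on every secant $\ell$ through $P$.}

\smallskip
By Lemma~\ref{lem:basic} there are three heavy planes meeting only in $P$. Their pairwise intersections $\ell_1,\ell_2,\ell_3$ are secants through $P$ with independent directions. Each $h_{P,\ell_i}$ has value $1$ at $P$, so there is a unique affine function $\lambda_P$ on $\F^3$ extending all three.

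Call a secant $\ell$ through $P$ \emph{good} if $\lambda_P=h_{P,\ell}$ on $\ell$. An affine function on a plane is determined by its restrictions to two distinct lines. So, by Proposition~\ref{prop:plane}, if a heavy plane contains two good lines, then all its lines through $P$ are good. This applies first to the three chosen planes. It then applies to any other heavy plane through $P$, since such a plane meets the three chosen planes in at least two distinct lines. By \eqref{eq:line}, every secant through $P$ lies in a heavy plane, so it is good.

\medskip\noindent
\textbf{Step 2.} \emph{A line with at least three points of $S$ has exactly $p-1$ points of $S$.}

\smallskip
Identify each point $X\in\F^3$ with the vector $(1,X)\in\F^4$, so that affine functions become linear forms. For $X$ on the line $PQ$ we have $\beta_{PQ}(X)P+\beta_{QP}(X)Q=X$. Let $\ell$ be a secant with $m$ points of $S$. Summing over the $\binom m2$ pairs of these points and dividing by $m-1$ gives
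\begin{equation}\label{eq:secant}
\sum_{Q\in S\cap\ell}\lambda_Q(X)\,Q=\frac m2\,X\qquad(X\in\ell).
\end{equation}

Now let $\ell_0$ be a line with at least three points of $S$. By \eqref{eq:line}, one of the $p+1$ planes through $\ell_0$ is light. Call it $\Pi$. Let $U\subset V$ be the subspaces of $\F^4$ spanned by $\ell_0$ and by $\Pi$, of dimensions $2$ and $3$. Define the linear map
\[
M\colon V\to V,\qquad M(X)=\sum_{Q\in S\cap\Pi}\lambda_Q(X)\,Q .
\]
Its trace is $\sum_{Q\in S\cap\Pi}\lambda_Q(Q)=p=0$.

Let $X\in S\cap\Pi$, and let the secants of $\Pi$ through $X$ have $m_1,\dots,m_d$ points of $S$. Then $\sum_i(m_i-1)=p-1$. Since $S$ contains no line, $2\le d\le p-1$. By \eqref{eq:secant},
\[
M(X)=X+\sum_{i=1}^d\Bigl(\frac{m_i}2-1\Bigr)X=\frac{1-d}2\,X .
\]
So every point of $S\cap\Pi$ is an eigenvector of $M$ with nonzero eigenvalue.

The space $U$ contains three of these eigenvectors, no two of them proportional. Hence $M$ acts on $U$ as a scalar $\mu\ne0$. As the trace is zero, $M$ acts on $V/U$ as $-2\mu$, and $-2\mu\ne\mu$ because $p\ne3$. So every eigenvector outside $U$ lies in the one-dimensional eigenspace of $-2\mu$. Thus at most one of the $p$ points of $S\cap\Pi$ lies off $\ell_0$. Since $\ell_0\not\subseteq S$, we get $|S\cap\ell_0|=p-1$.

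\medskip\noindent
\textbf{Step 3.} \emph{The contradiction.}

\smallskip
Fix $P\in S$, and take the lines $\ell_1,\ell_2,\ell_3$ from Step 1. Each lies in two heavy planes, so by \eqref{eq:line} it has at least three points of $S$, and by Step 2 it has exactly $p-1$. By \eqref{eq:line} and \eqref{eq:point}, the planes through $P$ that do not contain $\ell_i$ have total weight $(p-1)-(p-2)=1$. No plane contains all three lines, so the total weight of the planes through $P$ is at most $3$. By \eqref{eq:point}, $p-1\le3$, which contradicts $p\ge5$. Hence $S$ is a cylinder. \qed

\end{document}
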